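\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Dissipative semirelativistic equations with large data]
{Large data global well-posedness for dissipative semirelativistic equations
in scaling critical and supercritical cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The semirelativistic equation with the nonlinearity $-i|u|^{p-1}u$
is shown to be globally well-posed in $H^s(\R^n)$
for all $n\ge1$, $p>1$, and $0\le s\le 1+1/(2p+3)$,
with no condition on the size or symmetry of the data.
In three dimensions higher regularity persists for $p\le7/2$,
which goes beyond the $H^1$ critical power $p=3$.
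The proofs rest on the monotonicity of the $\dot H^s$ norm for some $s>1$,
which is derived from a fractional Hardy inequality on level sets.
As $p\to1$, the range of well-posedness exhausts $0\le s<3/2$,
while for each $s>3/2$ the problem is ill-posed in high dimensions.
\end{abstract}

\maketitle

\section{Introduction}

We study the initial value problem
\begin{align}
\begin{cases}
i\partial_t u-Du=-i|u|^{p-1}u, & t>0,\quad x\in\R^n,\\
u(0)=u_0, & x\in\R^n,
\end{cases}
\label{eq:1}
\end{align}
with $n\ge1$, $p>1$, and $D=(-\Delta)^{1/2}$.
Fujiwara, Georgiev, and Ozawa \cite{FGO} proposed it
as a fractional variant of the Ginzburg--Landau equation behind the Kuramoto model.
They observed that the $L^2$ and $\dot H^1$ norms of solutions decrease in time.
We show that this monotonicity continues past one derivative,
and we use this fact to treat critical and supercritical powers.

We first fix the notation.
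Put $f(z)=|z|^{p-1}z$, $U(t)=e^{-itD}$,
$\langle\phi,\psi\rangle=\int\phi\overline\psi\,dx$, and $H^\infty=\bigcap_sH^s$.
The Fourier transform $\phi\mapsto\hat\phi$ is unitary,
$\|\phi\|_{\dot H^s}=\||\xi|^s\hat\phi\|_{L^2}\in[0,\infty]$,
and $\Pi_\rho$ is the Fourier projection onto $\{|\xi|\le\rho\}$. Let
\[
Y^s(T)=C([0,T];H^s(\R^n))\cap L^{p+1}((0,T)\times\R^n).
\]
A solution on $[0,T]$ is a function $u\in Y^0(T)$ with $u(0)=u_0$
which satisfies the equation as a distribution in $t$ with values in $H^{-n}(\R^n)$.
This makes sense because $L^{(p+1)/p}\hookrightarrow H^{-n}$.
We call \eqref{eq:1} globally well-posed in $H^s$ if,
for every $T>0$ and $u_0\in H^s$, there is exactly one solution,
and $u_0\mapsto u$ is a continuous map from $H^s$ to $Y^s(T)$.

The scaling $u\mapsto\lambda^{1/(p-1)}u(\lambda t,\lambda x)$
singles out the Sobolev exponent
\[
s_{n,p}=\frac n2-\frac1{p-1}.
\]
For $n\ge3$ the $H^1$ critical power is therefore $p_{n,1}=1+2/(n-2)$.
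In \cite{FGO}, global well-posedness in $H^1$ is proved for $n=1,2$,
for radial data when $n\ge3$ and $p<p_{n,1}$,
and for small radial data when $n=p=3$.
The range $1<s\le2$ is covered there for $n\le2$ and $p=3$.
The case $n\ge3$, $p\ge p_{n,1}$ is posed as an open question.
Extending work of Dinh \cite{Di}, Hidano and Wang \cite{HW}
obtained local well-posedness for general power nonlinearities when
$s\ge s_{n,p}$ and $s>\max(\frac{n-1}2,\frac{n+1}4)$,
with $s<p$ unless the nonlinearity is a polynomial.
They also treated rougher radial data. Their global results are for small data.

Damping of arbitrary power is classically handled by the monotonicity method.
Lions and Strauss \cite{LS} used it for $\Box v+|v_t|^{p-1}v_t=0$
up to the regularity $v_t\in H^1$;
see \cite{BD,Ha} for damped Schr\"odinger equations.
The method stops at that regularity,
since the twice differentiated equation is not dissipative.
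For the damped wave equation on $\R^3$ with $p\ge3$,
Wakasa and Yordanov \cite{WY} proved higher regularity of radial solutions,
and they list the nonradial case as open.

The $\dot H^s$ norm of a smooth solution of \eqref{eq:1} is nonincreasing provided that
\begin{align}
\re\langle D^{2s}\phi,f(\phi)\rangle\ge0\qquad\text{for all }\phi\in H^\infty(\R^n).
\label{eq:2}
\end{align}
For $s\le1$ this follows from the Stroock--Varopoulos inequality \cite{V}.
For integers $s\ge2$ it is false, by a theorem of Langer and Maz'ya \cite{LM}.
Our first statement shows that the threshold is strictly above $1$,
and the other three concern \eqref{eq:1}.

\begin{Proposition}
\label{P:1.1}
Let $p>1$. There is a number $s_*(p)$, independent of $n$, such that
\eqref{eq:2} holds for $0\le s\le s_*(p)$ and fails for $s>s_*(p)$. It satisfies
\[
1+\frac1{2p+3}<s_*(p)\le1+\frac1{2p},\qquad\lim_{p\downarrow1}s_*(p)=\frac32.
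\]
\end{Proposition}

\begin{Proposition}
\label{P:1.2}
Let $n\ge1$, $p>1$, and $0\le s<s_*(p)$.
Then \eqref{eq:1} is globally well-posed in $H^s(\R^n)$,
and $\|u(t)\|_{\dot H^s}$ is nonincreasing.
If $n\ge2$ and $p\ge1+4/(n-1)$,
then $U(-t)u(t)$ converges in $H^s(\R^n)$ as $t\to\infty$.
\end{Proposition}

\begin{Proposition}
\label{P:1.3}
Let $n=3$ and $1<p\le7/2$, or let $n\le2$ and $p>1$.
Then \eqref{eq:1} is globally well-posed in $H^s(\R^n)$ for $0\le s<p$,
and for all $s\ge0$ if $p$ is an odd integer.
In particular, for $n=p=3$,
every $u_0\in H^\infty(\R^3)$ has a global smooth solution.
\end{Proposition}

\begin{Proposition}
\label{P:1.4}
Let $3/2<s<s_{n,p}$ and $\varepsilon>0$.
There are $u_0\in C_c^\infty(\R^n)$ and $t\in(0,\varepsilon)$ such that
$\|u_0\|_{H^s}<\varepsilon$ and $\|u(t)\|_{\dot H^s}\in(1/\varepsilon,\infty]$.
\end{Proposition}

With $s=1$, Proposition \ref{P:1.2} answers the question of \cite{FGO}
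and removes the radial and smallness assumptions made there.
The existence and uniqueness of solutions bounded in $H^1$
is an application of the classical monotonicity method.
To our knowledge, the validity of \eqref{eq:2} for some $s>1$ is new,
and so are its consequences for $n\ge3$.
For $n\le2$ and $s\ge1$, Proposition \ref{P:1.3} can also be deduced from \cite{FGO,HW}.
Propositions \ref{P:1.1}, \ref{P:1.2}, and \ref{P:1.4} together show that $3/2$
is the supremum of those $s$ for which some power $p$
gives well-posedness in every dimension.
We do not determine the exact value of $s_*(p)$.
We also leave open the range $s_*(p)\le s\le3/2$ for $n\ge4$,
and higher regularity for $n=3$, $p>7/2$.

Section \ref{S:2} contains the a priori estimates,
with \eqref{eq:2} taken as a hypothesis.
Section \ref{S:3} proves the four propositions in order.
The inequality \eqref{eq:2} is reduced to real functions of one variable.
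Such a function is truncated at every level,
and a sharp Hardy inequality for the truncations
absorbs the error made in reassembling them.
Well-posedness then follows by compactness and nonlinear interpolation.
For $n=3$ and $p\le7/2$ the monotone norm is scaling subcritical,
so a Strichartz estimate propagates higher regularity.
Ill-posedness comes from a small dispersion limit.

\section{A priori estimates}
\label{S:2}

\begin{Proposition}
\label{P:2.1}
Let $\nu\in\R$, and let $w\in Y^0(T)$ satisfy $\partial_tw+i\nu Dw=F$ with
$F\in L^{(p+1)/p}((0,T)\times\R^n)+L^1(0,T;L^2)$. Then
\begin{align}
\|w(t)\|_{L^2}^2=\|w(0)\|_{L^2}^2+2\re\int_0^t\langle F,w\rangle\,dt'.
\label{eq:3}
\end{align}
In particular, any two solutions $u,v$ of the equation in \eqref{eq:1} satisfy
\begin{align}
\|u(t)-v(t)\|_{L^2}^2+2^{1-p}\int_0^t\|u-v\|_{L^{p+1}}^{p+1}dt'
\le\|u(0)-v(0)\|_{L^2}^2.
\label{eq:4}
\end{align}
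\end{Proposition}

\begin{proof}
After mollification in $x$ we have $F\in L^1(0,T;L^2)$ and $w\in C([0,T];H^1)$,
and \eqref{eq:3} follows from the symmetry of $D$.
H\"older's inequality allows us to remove the mollifier.
For \eqref{eq:4}, use
\begin{align*}
2\re\big((f(a)-f(b))\overline{(a-b)}\big)
&=(|a|^{p-1}+|b|^{p-1})|a-b|^2\\
&\quad+(|a|^{p-1}-|b|^{p-1})(|a|^2-|b|^2)\\
&\ge2^{1-p}|a-b|^{p+1}.\qedhere
\end{align*}
\end{proof}

The other estimates are proved for the regularized problem
\begin{align}
\partial_tu_j+iDu_j=-\Pi_jf(u_j),\qquad u_j(0)=\Pi_ju_0,\qquad j\in\mathbb N.
\label{eq:5}
\end{align}
This is an ordinary differential equation with a locally Lipschitz right hand side
in the Hilbert space $\Pi_jL^2\subset H^\infty$.

\begin{Proposition}
\label{P:2.2}
For $u_0\in L^2$, the solution of \eqref{eq:5} exists for all $t\ge0$ and
\[
\|u_j(t)\|_{L^2}^2+2\int_0^t\|u_j\|_{L^{p+1}}^{p+1}dt'\le\|u_0\|_{L^2}^2.
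\]
If \eqref{eq:2} holds for $s$, then $\|u_j(t)\|_{\dot H^s}\le\|u_0\|_{\dot H^s}$.
\end{Proposition}

\begin{proof}
Since $\Pi_ju_j=u_j$, we have
$\frac d{dt}\|u_j\|_{\dot H^s}^2=-2\re\langle D^{2s}u_j,f(u_j)\rangle$
for every $s\ge0$. This gives both bounds, and the first excludes blow-up.
\end{proof}

\begin{Proposition}
\label{P:2.3}
Let $n\le3$, and assume \eqref{eq:2} for some $s=\sigma>\max(1,s_{n,p})$.
Let $r\ge\sigma$, with $r<p$ unless $p$ is an odd integer.
If $\|u_0\|_{H^\sigma}\le R$, then
\[
\|u_j(t)\|_{H^r}\le e^{C(1+t)}\|u_0\|_{H^r},\qquad C=C(n,p,\sigma,r,R).
\]
\end{Proposition}

\begin{proof}
We use the estimate
\begin{align}
\|f(\phi)\|_{H^r}\lesssim\|\phi\|_{L^\infty}^{p-1}\|\phi\|_{H^r}.
\label{eq:6}
\end{align}
It holds for $0<r<p$ by \cite[Lemma 2.3]{HW}.
For odd $p$ it holds for all $r>0$ by the usual product estimate.
By Gronwall's inequality it is enough to show
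\begin{align}
\int_0^t\|u_j\|_{L^\infty}^{p-1}dt'\le C(1+t).
\label{eq:7}
\end{align}
Proposition \ref{P:2.2} gives $\|u_j(t)\|_{H^\sigma}\lesssim R$,
which implies \eqref{eq:7} if $n\le2$.

If $n=3$, choose $q$ with $\max(2,p-1)<q<\infty$ and $3/2-1/q\le\sigma$.
We have the Strichartz estimate
$\|U(t)\phi\|_{L^q(\R;L^\infty)}\lesssim\|\phi\|_{\dot H^{3/2-1/q}}$;
see \cite[Lemma 3.1]{HW}.
Let $t_0\ge0$ and $X(\tau)=\|u_j\|_{L^q(t_0,t_0+\tau;L^\infty)}$.
Duhamel's formula and \eqref{eq:6}, with $\sigma$ in place of $r$, give
\[
X(\tau)\le C_0R+C_0R\,\tau^{1-(p-1)/q}X(\tau)^{p-1}.
\]
The function $X$ is continuous and $X(0)=0$.
Hence $X(\tau_0)\le2C_0R$ for some $\tau_0>0$ independent of $t_0$ and $j$.
H\"older's inequality on consecutive intervals of length $\tau_0$ gives \eqref{eq:7}.
\end{proof}

\section{Proof of the Propositions}
\label{S:3}

\subsection{The inequality \eqref{eq:2}}

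In the four lemmas of this subsection, functions are real and defined on $\R$, and
\[
0<\gamma<1,\qquad s=1+\gamma/2.
\]
Let $\mathcal L$ be the space of compactly supported Lipschitz functions.
For $\phi,\psi\in\mathcal L$ and $h>0$, put
\[
B_h(\phi,\psi)=\int_\R\big\{h^2\phi'(x)\psi'(x)
-(\phi(x+h)-\phi(x))(\psi(x+h)-\psi(x))\big\}dx.
\]
The symbol of this form is $h^2\xi^2-2+2\cos h\xi\ge0$.
Thus $B_h(\phi,\phi)\ge0$ and
\begin{align}
\int_0^\infty B_h(\phi,\psi)\frac{dh}{h^{3+\gamma}}
=\kappa\int_\R|\xi|^{2s}\hat\phi\,\overline{\hat\psi}\,d\xi,\qquad
\kappa=\frac\pi{\Gamma(3+\gamma)\sin(\pi\gamma/2)}.
\label{eq:8}
\end{align}
This holds if the right hand side converges absolutely,
and it holds in $[0,\infty]$ if $\phi=\psi$.
The value of $\kappa$ follows by two integrations by parts from
$\int_0^\infty(1-\cos h)h^{-1-\gamma}dh=\pi/(2\Gamma(1+\gamma)\sin(\pi\gamma/2))$.

The first lemma combines three known ideas.
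These are the sharp Hardy inequality on a half line \cite[Theorem 329]{HLP}
(see also \cite{BoD}),
the passage to an interval by inversion as in \cite{LoS},
and the sign of the interaction between disjointly supported functions
for $1<s<3/2$ (see \cite{MN}). Set
\[
\mathcal H(\phi)=\int_\R\int_{\{y:\,\phi(y)=0\}}\frac{\phi(x)^2}{|x-y|^{3+\gamma}}\,dy\,dx.
\]

\begin{Lemma}
\label{L:3.1}
Every nonnegative $\phi\in\mathcal L$ satisfies
$\kappa\|\phi\|_{\dot H^s}^2\ge C_\gamma\mathcal H(\phi)$, where
\[
C_\gamma=\frac{2+\gamma}{\sin(\pi\gamma/2)}\int_0^1(t(1-t))^{\frac{1+\gamma}2}dt
>\max\Big(\frac1{2\gamma}-\frac14,\ \frac12\Big).
\]
\end{Lemma}

\begin{proof}
Let $\phi\in C_c^\infty(0,\infty)$,
and let $g$ be its Riemann--Liouville derivative of order $s$,
so that $\hat g=(i\xi)^s\hat\phi$. Then
$x^{-s}\phi(x)=\Gamma(s)^{-1}\int_0^1(1-t)^{s-1}g(tx)\,dt$ for $x>0$.
Minkowski's inequality gives
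\begin{align}
\|\phi\|_{\dot H^s}^2\ge\frac{\Gamma(s+1/2)^2}\pi\int_0^\infty\frac{\phi(x)^2}{x^{2s}}dx.
\label{eq:9}
\end{align}

Next let $\phi\in C_c^\infty(0,1)$, and define $\phi_z\in C_c^\infty(1,\infty)$
by $\phi_z(x)=x^{2z-1}\phi(1/x)$. We claim that
\[
\int|\xi|^{2z}\hat\phi_z(\xi)\hat\phi_z(-\xi)\,d\xi=\int|\xi|^{2z}|\hat\phi(\xi)|^2d\xi,
\qquad\re z>-1/2.
\]
For $-1/2<z<0$ the left hand side equals
$c_z\iint\phi_z(x)\phi_z(y)|x-y|^{-1-2z}dx\,dy$,
and the substitution $(x,y)\to(1/x,1/y)$ proves the claim.
Both sides are holomorphic in $z$, so the claim holds in general.
Take $z=s$, and apply \eqref{eq:9} to $\phi_s(1+\cdot)$. Since
\[
\int_1^\infty\frac{\phi_s(x)^2}{(x-1)^{2s}}dx
=\int_0^1\phi^2\Big(\frac1x+\frac1{1-x}\Big)^{2s}dx
\ge\int_0^1\phi^2\Big(\frac1{x^{2s}}+\frac1{(1-x)^{2s}}\Big)dx
\]
and $C_\gamma=(2+\gamma)\kappa\Gamma(s+1/2)^2/\pi$, we obtain
\begin{align}
\kappa\|\phi\|_{\dot H^s}^2\ge C_\gamma\int_I\int_{\R\setminus I}
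\frac{\phi(x)^2}{|x-y|^{3+\gamma}}\,dy\,dx
\label{eq:10}
\end{align}
for $I=(0,1)$. By scaling, the same holds for any bounded interval $I$.
It extends to all $\phi\in H^s$ supported in $\overline I$
by dilation, mollification, and Fatou's lemma.

Now let $0\le\phi\in\mathcal L$,
and let $I_1,I_2,\dots$ be the components of $\{\phi>0\}$.
If $\psi_1,\psi_2\in\mathcal L$ are nonnegative and $\psi_1\psi_2=0$, then
\[
B_h(\psi_1,\psi_2)=\int\{\psi_1(x+h)\psi_2(x)+\psi_1(x)\psi_2(x+h)\}dx\ge0.
\]
Write $\phi$ as the sum of finitely many $\phi1_{I_j}$ and a nonnegative remainder.
Expanding $B_h(\phi,\phi)$ and using \eqref{eq:8}, we get
$\|\phi\|_{\dot H^s}^2\ge\sum_j\|\phi1_{I_j}\|_{\dot H^s}^2$.
As $\{\phi=0\}\subset\R\setminus I_j$, the inequality follows from \eqref{eq:10}.

It remains to bound $C_\gamma$.
For the probability density $\frac8\pi\sqrt{t(1-t)}$,
the mean of $\log(t(1-t))$ is $1-4\log2>-2$.
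Jensen's inequality and $\sin x\le x$ give
\[
C_\gamma>\frac{(2+\gamma)e^{-\gamma}}{4\gamma}\ge\frac{2-\gamma}{4\gamma}.
\]
From $t(1-t)\le1/4$ we also get $C_\gamma\ge(2+\gamma)2^{1-\gamma}/6>1/2$.
\end{proof}

We now define the truncations. Given $0<k\le\min(1,p-1)$, put
\[
\theta=\frac{p+1-k}2\ge1,\qquad m=\frac{p-1+k}2\le\min(\theta,p-1).
\]
For $\lambda\in\R\setminus\{0\}$ and $a\in\R$, let
\[
\tau_\lambda(a)=
\begin{cases}
|a|^\theta-|\lambda|^\theta&\text{if }a/\lambda>1,\\
0&\text{otherwise},
\end{cases}
\qquad
d\mu(\lambda)=\frac{pk}{\theta^2}|\lambda|^{k-1}d\lambda.
\]
The measure is normalized so that
\begin{align}
\int\tau_\lambda'(a)^2d\mu(\lambda)=p|a|^{p-1}=f'(a).
\label{eq:11}
\end{align}
We compare $P(a,b)=(a-b)(f(a)-f(b))$ with
\[
M(a,b)=\int_\R(\tau_\lambda(a)-\tau_\lambda(b))^2d\mu,\qquad
N(a,b)=\int_{\min(a,b)}^{\max(a,b)}(\tau_\lambda(a)-\tau_\lambda(b))^2d\mu.
\]

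\begin{Lemma}
\label{L:3.2}
If $ab\ge0$, then $P\le M+\frac m{2k}N$. If $ab\le0$, then
\[
M=N=A(|a|^{p+1}+|b|^{p+1}),\qquad A=\frac{2p}{(p+1)(k+\theta)}.
\]
\end{Lemma}

\begin{proof}
The second statement follows from $k+2\theta=p+1$ and
\[
\int_0^1(1-\lambda^\theta)^2\lambda^{k-1}d\lambda=\frac{2\theta^2}{k(k+\theta)(k+2\theta)}.
\]
For the first, by symmetry and continuity we may assume $0<b<a$.
Each $F\in\{P,M,N\}$ satisfies $F=\partial_bF=0$ on the diagonal. Hence
\begin{align}
F(a,b)=\iint_{b<b'<a'<a}\widetilde F(a',b')\,da'db',\qquad
\widetilde F=-\partial_a\partial_bF.
\label{eq:12}
\end{align}
With $y=b/a\in(0,1)$, differentiation gives
\[
\widetilde P=pa^{p-1}(1+y^{p-1}),\quad
\widetilde M=2pa^{p-1}y^m,\quad
\widetilde N=2pka^{p-1}y^m\frac{y^{-\theta}-1}\theta.
\]
The quotient $(y^{-\theta}-1)/\theta$ increases with $\theta$, and $\theta\ge m$.
So $\frac m{2k}\widetilde N\ge pa^{p-1}(1-y^m)$. Since $m\le p-1$,
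\[
\widetilde M+\frac m{2k}\widetilde N\ge pa^{p-1}(1+y^m)\ge\widetilde P.\qedhere
\]
\end{proof}

Let $\mathcal P$ consist of the functions $(\ell^2-x^2)_+^4Q(x)$,
where $\ell>0$ and $Q$ is a real polynomial.
By the Weierstrass theorem, $\mathcal P$ is dense in $H^3(\R;\R)$.
For $\phi\in\mathcal P$, put
\begin{align*}
\mathcal N(\phi)&=\int_0^\infty\int_\R N(\phi(x),\phi(x+h))\,dx\,\frac{dh}{h^{3+\gamma}},\\
\mathcal M_h(\phi)&=\int_\R\big\{h^2f'(\phi(x))\phi'(x)^2-M(\phi(x),\phi(x+h))\big\}dx.
\end{align*}

\begin{Lemma}
\label{L:3.3}
For $\phi\in\mathcal P$ we have $\mathcal N(\phi)<\infty$, $\mathcal M_h(\phi)\ge0$, and
\[
\int_0^\infty\mathcal M_h(\phi)\frac{dh}{h^{3+\gamma}}\ge C_\gamma\mathcal N(\phi).
\]
\end{Lemma}

\begin{proof}
Since $\theta\ge1$, the functions $\tau_\lambda$
have a common Lipschitz constant on the range of $\phi$.
On that range, therefore, $N(a,b)\lesssim|a-b|^2|g(a)-g(b)|$ with $g(a)=|a|^k\sgn a$.
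The function $\phi$ has finitely many intervals of monotonicity,
so $g(\phi)$ has bounded variation. It follows that
\[
\int N(\phi(x),\phi(x+h))\,dx\lesssim h\min(h^2,1).
\]
As $\gamma<1$, this gives $\mathcal N(\phi)<\infty$.

By \eqref{eq:11},
$\mathcal M_h(\phi)=\int B_h(\tau_\lambda(\phi),\tau_\lambda(\phi))\,d\mu\ge0$.
Tonelli's theorem, \eqref{eq:8}, and Lemma \ref{L:3.1} yield
\[
\int_0^\infty\mathcal M_h(\phi)\frac{dh}{h^{3+\gamma}}
=\kappa\int\|\tau_\lambda(\phi)\|_{\dot H^s}^2d\mu
\ge C_\gamma\int\mathcal H(\tau_\lambda(\phi))\,d\mu.
\]
For $\lambda\notin\{0,a,b\}$, exactly one of $\tau_\lambda(a)$ and $\tau_\lambda(b)$
vanishes if and only if $\lambda$ lies between $a$ and $b$.
Hence the last integral equals $\mathcal N(\phi)$.
\end{proof}

\begin{Lemma}
\label{L:3.4}
We have $\langle D^{2s}\phi,f(\phi)\rangle\ge0$ for all $\phi\in H^3(\R;\R)$
in each of the following cases:
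\begin{enumerate}
\item[(a)] $C_\gamma\ge(p+1)/2$;
\item[(b)] $p-1$ is sufficiently small, depending only on $\gamma$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The expression is continuous on $H^3$, so we may assume $\phi\in\mathcal P$.

(a) Take $k=(p-1)/(p+1)$. Then
\[
\frac m{2k}=\frac{p+2}4\le C_\gamma,\qquad A=\frac4{p+3},\qquad(1+C_\gamma)A\ge2.
\]
Since $P(a,b)\le2(|a|^{p+1}+|b|^{p+1})$,
Lemma \ref{L:3.2} shows that $P\le M+C_\gamma N$ on all of $\R^2$.
By \eqref{eq:8} and Lemma \ref{L:3.3},
\begin{align*}
\kappa\langle D^{2s}\phi,f(\phi)\rangle
&=\int_0^\infty B_h(\phi,f(\phi))\frac{dh}{h^{3+\gamma}}\\
&\ge\int_0^\infty\mathcal M_h(\phi)\frac{dh}{h^{3+\gamma}}-C_\gamma\mathcal N(\phi)\ge0.
\end{align*}

(b) Recall that $C_\gamma>1/2$.
We assume $p\le2$ and $\beta:=(p-1)/(2C_\gamma-1)\le1/2$.
Take $k=p-1$, so that $\theta=1$ and $m/(2k)=1/2$. Put
\[
G(a)=\frac{2\sqrt p}{p+1}|a|^{\frac{p-1}2}a,\qquad E(a,b)=(G(a)-G(b))^2.
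\]
Then $(G')^2=f'$. For $0<b<a$ and $y=b/a$, concavity gives
\[
\widetilde P-\widetilde E=pb^{p-1}\big(y^{-\frac{p-1}2}-1\big)^2
\le p(p-1)^2b^{p-1}\big(y^{-\frac12}-1\big)^2\le\frac{p-1}2\widetilde N.
\]
Formula \eqref{eq:12} applies to $E$ too,
so $P\le E+\frac{p-1}2N$ for $ab\ge0$.
We average this with $P\le M+\frac12N$ and find
\[
P\le(1-\beta)E+\beta(M+C_\gamma N)\qquad(ab\ge0).
\]
As $p\downarrow1$, both $P$ and $(1-\beta)E$ tend to $(a-b)^2$
uniformly on $\{\max(|a|,|b|)=1\}$.
By homogeneity there are positive numbers $\varepsilon_p\to0$ with
\[
P\le(1-\beta)E+\varepsilon_p(G(a)^2+G(b)^2)\qquad(ab<0).
\]
Let $w=G(\phi)\in\mathcal L$ and
\[
J=\iint_{x<y,\ w(x)w(y)<0}\frac{w(x)^2+w(y)^2}{|x-y|^{3+\gamma}}dx\,dy.
\]
Lemma \ref{L:3.2} gives $J\lesssim\mathcal N(\phi)<\infty$.
The two bounds for $P$, together with \eqref{eq:8} and Lemma \ref{L:3.3}, imply
\[
\kappa\langle D^{2s}\phi,f(\phi)\rangle
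\ge(1-\beta)\kappa\|w\|_{\dot H^s}^2-\varepsilon_pJ.
\]
In particular $w\in H^s$.
A theorem of Bourdaud and Meyer \cite{BM} (see also \cite{MN}) states that
$\||w|\|_{\dot H^s}\lesssim\|w\|_{\dot H^s}$ for real $w\in H^s$ and $1<s<3/2$.
With $w_\pm=(|w|\pm w)/2$, this theorem and Lemma \ref{L:3.1} give
\[
J\le\mathcal H(w_+)+\mathcal H(w_-)\le C\|w\|_{\dot H^s}^2,
\]
where $C$ depends only on $\gamma$.
It suffices to take $p$ so close to $1$ that $C\varepsilon_p\le\kappa/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:1.1}]
Let $\Sigma_n$ be the set of $s\ge0$ for which \eqref{eq:2} holds on $\R^n$.
It is closed and contains $0$.

\textbf{The set $\Sigma_n$ is an interval.}
Differentiating $\|e^{-tD^{2s}}\phi\|_{L^{p+1}}^{p+1}$ for $\phi\in H^\infty$,
we see that $s\in\Sigma_n$ if and only if
$e^{-tD^{2s}}$ is a contraction on $L^{p+1}(\R^n)$ for all $t>0$.
In that case $\re\langle\phi-e^{-tD^{2s}}\phi,f(\phi)\rangle\ge0$
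by H\"older's inequality.
Integration against $t^{-1-\beta}dt$ gives $\beta s\in\Sigma_n$ for $0<\beta<1$.

\textbf{Independence of the dimension.}
By de Leeuw's theorem \cite{dL},
restricting a continuous Fourier multiplier to a line through the origin
does not increase its $L^{p+1}$ multiplier norm. Thus $\Sigma_n\subset\Sigma_1$.

Conversely, suppose that the inequality in \eqref{eq:2}
holds for real $\phi\in C_c^\infty(\R)$.
We use the standard averaging over phases and directions.
Differentiating the identity
$\int_0^{2\pi}|\re(e^{i\alpha}z)|^{p+1}d\alpha=c_p|z|^{p+1}$
in the direction $\zeta\in\mathbb C$, we get
\[
\int_0^{2\pi}\re(e^{i\alpha}\zeta)\,f(\re(e^{i\alpha}z))\,d\alpha
=c_p\re\big(\zeta\overline{f(z)}\big).
\]
As $D^{2s}$ commutes with $\re$,
the inequality follows for complex $\phi\in C_c^\infty(\R)$.
Next, $|\xi|^{2s}=c\int_{S^{n-1}}|\omega\cdot\xi|^{2s}d\omega$ with $c>0$.
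The multiplier $|\omega\cdot\xi|^{2s}$ acts as the one dimensional $D^{2s}$
on each line parallel to $\omega$.
This gives the inequality on $C_c^\infty(\R^n)$, and on $H^\infty(\R^n)$ by density.
Hence $\Sigma_n=\Sigma_1$. We put $s_*(p)=\sup\Sigma_1$.

\textbf{Lower bounds.}
For $\gamma=2/(2p+3)$, Lemma \ref{L:3.1} gives $C_\gamma>(p+1)/2$.
This remains true for slightly larger $\gamma$,
so $s_*(p)>1+1/(2p+3)$ by Lemma \ref{L:3.4}(a).
Lemma \ref{L:3.4}(b) gives $\liminf_{p\downarrow1}s_*(p)\ge3/2$.

\textbf{Upper bound.}
We perturb a linear function, in the spirit of \cite{LM}.
Suppose that $s\in\Sigma_1$ and $2s>2+1/p$.
By duality, $e^{-tD^{2s}}$ is a contraction on $L^{1+1/p}(\R)$.
Let $g(a)=|a|^{1/p}\sgn a$.
For real $v\in C_c^\infty(\R)$, H\"older's inequality gives
$\langle v-e^{-tD^{2s}}v,g(v)\rangle\ge0$, and so $\langle D^{2s}v,g(v)\rangle\ge0$.

Take $v=x\chi(x/R)+\varepsilon\psi$,
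where $\chi,\psi\in C_c^\infty(\R)$ are real and $\chi=1$ near $0$. As $R\to\infty$,
\[
\|D^{2s}(x\chi(x/R))\|_{L^\infty}\|g(v)\|_{L^1}=O(R^{1-2s}R^{1+1/p})\to0.
\]
Moreover $|D^{2s}\psi(x)|\le C_\psi(1+|x|)^{-1-2s}$,
where $C_\psi$ is a Schwartz seminorm of $\psi$. By dominated convergence,
\[
\varepsilon\int g(x+\varepsilon\psi(x))D^{2s}\psi(x)\,dx\ge0
\qquad\text{for all }\varepsilon\in\R.
\]
Letting $\varepsilon\to0$ from both sides, we get $\int g(x)D^{2s}\psi(x)\,dx=0$.
This extends to all Schwartz functions $\psi$.
Hence $\hat g$ is supported at the origin and $g$ is a polynomial, which is false.
Therefore $s_*(p)\le1+1/(2p)$.
\end{proof}

\subsection{Arbitrary dimension, $0\le s<s_*(p)$}

\begin{Lemma}
\label{L:3.5}
For each $u_0\in L^2(\R^n)$, the problem \eqref{eq:1}
has a unique global solution $u(t)=S(t)u_0$. It satisfies
$\|S(t)u_0\|_{\dot H^s}\le\|u_0\|_{\dot H^s}$ for $0\le s\le s_*(p)$.
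Under the hypotheses of Proposition \ref{P:2.3},
it also satisfies the bound stated there.
\end{Lemma}

\begin{proof}
Uniqueness follows from \eqref{eq:4}.
Let $u_0\in H^1$ and $T>0$.
By Proposition \ref{P:2.2}, the solutions $u_j$ of \eqref{eq:5} are bounded in
$L^\infty(0,T;H^1)\cap L^{p+1}((0,T)\times\R^n)$.
So $\partial_tu_j$ is bounded in $L^{(p+1)/p}(0,T;H^{-n})$.
The sequence is thus equicontinuous in $H^{-n}$, and in $L^2$ by interpolation.

By the Rellich and Arzel\`a--Ascoli theorems, a subsequence converges to some $u$
in $C([0,T];L^2_{\mathrm{loc}})$, almost everywhere,
and weakly in $L^2$ for each $t$.
By lower semicontinuity, $u$ inherits the $L^2$ modulus of continuity
and the bounds of Propositions \ref{P:2.2} and \ref{P:2.3}.
In particular $u\in Y^0(T)$.
We have $f(u_j)\to f(u)$ weakly in $L^{(p+1)/p}((0,T)\times\R^n)$,
and $\Pi_j\psi\to\psi$ in $L^{p+1}$ for $\psi\in H^n$.
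Hence $u$ solves \eqref{eq:1}.

For $u_0\in L^2$, the solutions of \eqref{eq:1} with data $\Pi_ju_0$
form a Cauchy sequence in $Y^0(T)$ by \eqref{eq:4}.
The limit is a solution and obeys the same bounds.
\end{proof}

The next lemma is a form of Tartar's nonlinear interpolation \cite{T}.

\begin{Lemma}
\label{L:3.6}
Let $0<s<r$, and let $I=[0,T]$ or $I=[0,\infty)$.
Suppose that for each $R$ there is $C_R$ such that
\[
\sup_{t\in I}\|S(t)\phi\|_{H^r}\le C_R\|\phi\|_{H^r}
\qquad\text{if }\phi\in H^r,\ \|\phi\|_{H^s}\le R.
\]
Then for each compact set $K\subset H^s$,
\begin{align}
\lim_{\rho\to\infty}\ \sup_{\phi\in K}\ \sup_{t\in I}\|(1-\Pi_\rho)S(t)\phi\|_{H^s}=0.
\label{eq:13}
\end{align}
Moreover, $\phi\mapsto S(\cdot)\phi$ is continuous from $H^s$ to $Y^s(T)$
whenever $[0,T]\subset I$.
\end{Lemma}

\begin{proof}
Let $R$ bound the $H^s$ norm on $K$.
Comparing $S(t)\phi$ with $S(t)\Pi_\rho\phi$ by \eqref{eq:4}, we have
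\[
\|(1-\Pi_\rho)S(t)\phi\|_{L^2}
\le\|(1-\Pi_\rho)\phi\|_{L^2}+C_R\,\rho^{-r}\|\Pi_\rho\phi\|_{H^r}.
\]
Square this, multiply by $\rho^{2s-1}$, and integrate over $\rho\ge\rho_0\ge1$.
The result is
\[
\|(1-\Pi_{2\rho_0})S(t)\phi\|_{H^s}^2
\lesssim\int\min\Big(1,\frac{1+|\xi|}{\rho_0}\Big)^{2(r-s)}
(1+|\xi|)^{2s}|\hat\phi(\xi)|^2d\xi.
\]
The right hand side tends to $0$ as $\rho_0\to\infty$, uniformly on $K$.
This proves \eqref{eq:13}.
For fixed $\rho$, the map $\phi\mapsto\Pi_\rho S(\cdot)\phi$
is continuous from $L^2$ to $C([0,T];H^s)$ by \eqref{eq:4}.
Applying \eqref{eq:13} to a convergent sequence together with its limit,
we get continuity into $C([0,T];H^s)$.
Continuity into $L^{p+1}$ is contained in \eqref{eq:4}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:1.2}]
For $s=0$, well-posedness follows from Lemma \ref{L:3.5} and \eqref{eq:4}.
For $0<s<s_*(p)$, apply Lemma \ref{L:3.6} with $r=s_*(p)$ and $I=[0,\infty)$.
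The first inequality in its proof gives \eqref{eq:13} for $s=0$ as well.
By uniqueness $S(t)$ is a semigroup, so $\|u(t)\|_{\dot H^s}$ is nonincreasing.

Let $n\ge2$ and $q=p+1\ge2(n+1)/(n-1)$.
The Strichartz estimate \cite{St} gives
$\|U(t)\Pi_\rho\phi\|_{L^q(\R^{1+n})}\le C_\rho\|\phi\|_{L^2}$.
By \eqref{eq:4} with $v=0$, we have $f(u)\in L^{q'}((0,\infty)\times\R^n)$.
By duality,
\[
\Pi_\rho U(-t)u(t)=\Pi_\rho u_0-\int_0^t\Pi_\rho U(-t')f(u(t'))\,dt'
\]
converges in $L^2$, and hence in $H^s$, as $t\to\infty$.
In view of \eqref{eq:13}, $U(-t)u(t)$ converges in $H^s$.
\end{proof}

\subsection{Dimension $n\le3$, higher regularity}

\begin{proof}[Proof of Proposition \ref{P:1.3}]
For $n\le2$ we have $s_{n,p}<1$. For $n=3$ and $p\le7/2$,
\[
s_{3,p}=\frac32-\frac1{p-1}\le\frac{11}{10}\le1+\frac1{2p+3}<s_*(p).
\]
In both cases $\sigma=s_*(p)$ exceeds $\max(1,s_{n,p})$.
By Proposition \ref{P:1.2} we may assume $s\ge\sigma$.
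Choose $r>s$, with $r<p$ unless $p$ is an odd integer.
Proposition \ref{P:2.3} and Lemma \ref{L:3.5}
verify the hypothesis of Lemma \ref{L:3.6} on every interval $[0,T]$.
This proves global well-posedness in $H^s$.
If $n=p=3$ and $u_0\in H^\infty$, then $u\in C([0,\infty);H^s)$ for all $s$,
and the equation gives smoothness in $t$.
\end{proof}

\subsection{High dimensions, norm inflation for $s>3/2$}

We combine the small dispersion method of Christ, Colliander, and Tao \cite{CCT},
used for semirelativistic equations in \cite{Di},
with a test function that goes back to Dahlberg \cite{Da}.

\begin{proof}[Proof of Proposition \ref{P:1.4}]
The flow of $\dot z=-f(z)$ is
\[
\Phi_t(z)=z\,(1+(p-1)t|z|^{p-1})^{-1/(p-1)}.
\]
It is $1$-Lipschitz on $\mathbb C$, because $f$ is monotone.

Let $\chi\in C_c^\infty(\R^n)$ equal $1$ on $[-1,1]^n$,
and put $\phi_\Lambda=\Lambda x_1\chi$. Fix an integer $l\ge s$.
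The restriction of $\Phi_1$ to $\R$ is not a polynomial.
So there is $\psi$, the $l$-th derivative of a real function in $C_c^\infty(\R)$,
with $\int_\R\Phi_1\psi=1$.
Take a real $\eta\in C_c^\infty((-1,1)^{n-1})$ with integral $1$,
and let $\Psi(x)=\psi(\Lambda x_1)\eta(x_2,\dots,x_n)$. For large $\Lambda$,
\[
\langle\Phi_1(\phi_\Lambda),\Psi\rangle=\Lambda^{-1},\qquad
\|\Psi\|_{\dot H^{-s}}\le\||\xi_1|^{-s}\hat\Psi\|_{L^2}\lesssim\Lambda^{-s-1/2}.
\]
Thus $\|\Phi_1(\phi_\Lambda)\|_{\dot H^s}\gtrsim\Lambda^{s-1/2}$,
whereas $\|\phi_\Lambda\|_{\dot H^s}=c\Lambda$.
As $s>3/2$, we can fix $\phi=\phi_\Lambda$ with
\begin{align}
\|\Phi_1(\phi)\|_{\dot H^s}>2\varepsilon^{-2}\|\phi\|_{\dot H^s}.
\label{eq:14}
\end{align}

For $\nu>0$, define $\lambda>0$ by
$\lambda^{s-s_{n,p}}\nu^{s-n/2}\|\phi\|_{\dot H^s}=\varepsilon/2$.
Then $(\lambda\nu)^{s_{n,p}-s}$ is a constant multiple of $\nu^{-1/(p-1)}$.
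So $\lambda\nu\to\infty$ and $\lambda\to\infty$ as $\nu\to0$.
The data $u_0(x)=\lambda^{1/(p-1)}\phi(\lambda\nu x)$
therefore satisfy $\|u_0\|_{H^s}\to\varepsilon/2$.

Write the solution as $u(t,x)=\lambda^{1/(p-1)}v(\lambda t,\lambda\nu x)$.
The difference $w(t)=v(t)-\Phi_t(\phi)$ satisfies $w(0)=0$ and
\[
\partial_tw+i\nu Dw=-\big(f(v)-f(\Phi_t(\phi))\big)-i\nu D\Phi_t(\phi).
\]
We have $\|D\Phi_t(\phi)\|_{L^2}\le\|\nabla\phi\|_{L^2}$.
By \eqref{eq:3} and the monotonicity of $f$, it follows that
$\|w(1)\|_{L^2}\le2\nu\|\nabla\phi\|_{L^2}$.
Lower semicontinuity and \eqref{eq:14} now give
\[
\liminf_{\nu\to0}\|u(1/\lambda)\|_{\dot H^s}
=\frac{\varepsilon}{2\|\phi\|_{\dot H^s}}\liminf_{\nu\to0}\|v(1)\|_{\dot H^s}
>\frac1\varepsilon.
\]
The assertion holds with $t=1/\lambda$ and $\nu$ small.
\end{proof}

\end{document}
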